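\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Averaging principle for stochastic reaction-diffusion equations with an absorbing state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fully coupled slow-fast system of reaction-diffusion equations whose fast component is a concentration driven by multiplicative space-time white noise. Zero is an absorbing state, and the frozen fast motion passes from extinction to persistence as the slow variable crosses a critical surface. The classical averaged equation is still well posed, but in general it is not the limit. The limit is an evolution equation with one additional slow variable and an oblique reflection. We prove that it is well posed, with no transversality assumption, and that convergence holds with the optimal order $1/2$. A small external source restores the classical equation if it is not exponentially small, and this threshold is sharp. The proofs rest on a solution theory for the Poisson equation of the fast motion which is uniform across the critical surface.
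\end{abstract}

\section{Introduction}

Consider a resource $u$ and a population $v$ whose life cycle is much shorter than the time scale of the resource. A simple model is
\[
\dot u=f_0(u)+\psi(u)v,\qquad \e\,\dot v=v\,(a(u)-v),\qquad v(0)>0 .
\]
When $u$ is frozen, every positive solution of the second equation tends to $a^+(u)$. Averaging therefore suggests the limit $\dot u=f_0(u)+\psi(u)a^+(u)$ as $\e\to0$. This guess is wrong. With $r=-\e\log v$ and $\ell(t)=\int_0^tv\,ds$, the system reads
\begin{equation}\label{toy}
du=f_0(u)\,dt+\psi(u)\,d\ell,\qquad dr=-a(u)\,dt+d\ell .
\end{equation}
In the limit $r\ge0$, and $\ell$ grows only when $r=0$. So $(u,r)$ is reflected at the boundary of a half-plane, in the direction $(\psi(u),1)$. After a period with $a(u)<0$ the population is exponentially small, and it has no effect on $u$ until $r$ has returned to zero.

This delay is classical for deterministic systems, see \cite{nei,dms} and, for parabolic equations, \cite{bns}. The effect of small additive noise on it was analysed by Berglund and Gentz \cite{bg}, and logarithmic variables describe similar limits for birth and death processes \cite{cmt}. The computation \eqref{toy} relies on two accidents: $\log v$ satisfies an exact auxiliary equation, and the feedback on $u$ is proportional to the damping of $v$. Both are lost when the fast motion is a random field with fluctuations of order one.

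For stochastic reaction-diffusion systems, Cerrai and Freidlin \cite{cf} proved the averaging principle by solving an auxiliary Kolmogorov equation in function space. The theory now covers multiplicative noise and polynomial nonlinearities \cite{c09,c11}, orders of convergence \cite{bre}, time-dependent coefficients \cite{cl}, monotone operators \cite{lrsx}, rough coefficients \cite{sxx,cz} and large deviations \cite{hss}. In these works the frozen fast equation forgets its initial state at a uniform rate. This excludes a basic feature of chemical and biological models: a species that is absent stays absent, and one that is present may or may not survive, depending on the slow variable. Averaging with several invariant measures has been studied in finite dimension, for a different mechanism, by Freidlin and Koralov \cite{fk}. We know of no averaging theorem for stochastic partial differential equations that holds across an extinction threshold.

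\medskip

We consider, on the circle $\T=\R/\mathbb Z$, the system
\begin{equation}\label{system}
\left\{\begin{aligned}
\partial_tu^\e&=\partial_\xi^2u^\e+f(\xi,u^\e,v^\e),&&u^\e(0)=x,\\
\partial_tv^\e&=\frac1\e\big[\partial_\xi^2v^\e+v^\e g(\xi,u^\e,v^\e)+\delta\big]+\frac{\sigma}{\sqrt\e}\,v^\e\,\dot w,&\quad&v^\e(0)=y .
\end{aligned}\right.
\end{equation}
Here $\dot w$ is a space-time white noise, $\sigma>0$, and $\delta=\delta_\e\ge0$ is a small external source. The main case is $\delta=0$. The growth rate $g$ is negative for large $v$, but it is not assumed to be monotone or small.

Let $H=L^2(\T)$, $A=\partial_\xi^2$ and $F(x,y)(\xi)=f(\xi,x(\xi),y(\xi))$. Let $E$ be the set of nonnegative continuous functions on $\T$ that are not identically zero, and $|y|_1=\int_\T y$. For $x\in H$, the frozen fast motion $v^{x,y}$ solves
\begin{equation}\label{frozen}
\partial_tv=\partial_\xi^2v+v\,g(\xi,x(\xi),v)+\sigma v\,\dot w,\qquad v(0)=y .
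\end{equation}
Denote by $\La(x)$ the Lyapunov exponent of its linearization at $v=0$.

\begin{Theorem}\label{T1}
Assume Hypotheses \ref{H1} and \ref{H2} of Section \ref{s2}. Then $\La$ is bounded and Lipschitz on $H$. Equation \eqref{frozen} has an invariant probability measure $\mu^x$ on $E$ if and only if $\La(x)>0$, and it is unique. If $\La(x)\le0$, let $\mu^x$ be the point mass at $0$. Then, for all $x\in H$ and $y\in E$,
\begin{equation}\label{mean}
\lim_{t\to\infty}\frac1t\int_0^t\E F(x,v^{x,y}(s))\,ds=\bar F(x):=\int F(x,z)\,\mu^x(dz).
\end{equation}
Moreover, there is a bounded Lipschitz map $\Psi:H\to H$ such that
\begin{equation}\label{factor}
\bar F(x)=F(x,0)+\La^+(x)\,\Psi(x).
\end{equation}
\end{Theorem}

Thus the time averages converge from every admissible initial state, and the classical averaged equation
\begin{equation}\label{classical}
u'=Au+\bar F(u),\qquad u(0)=x,
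\end{equation}
is well posed. The true limit, however, also involves $r^\e(t):=-\e\log|v^\e(t)|_1$. For $\kappa\in(0,\infty]$ consider the following system, in which $\bar r$ is Lipschitz with values in $[0,\kappa]$:
\begin{equation}\label{limit}
\left\{\begin{aligned}
\bar u'&=A\bar u+\one_{\{\bar r=0\}}\bar F(\bar u)+\one_{\{\bar r>0\}}F(\bar u,0),&&\bar u(0)=x,\\
\bar r'&=-\La(\bar u)+\one_{\{\bar r=0\}}\La^+(\bar u)-\one_{\{\bar r=\kappa\}}\La^-(\bar u),&\quad&\bar r(0)=0 .
\end{aligned}\right.
\end{equation}

\begin{Theorem}\label{T2}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $T>0$, $x\in H^1(\T)$, $y\in E$.
\begin{enumerate}
\item Let $\kappa\in(0,\infty]$ and $\delta=e^{-\kappa/\e}$, so that $\delta=0$ if $\kappa=\infty$. Then \eqref{limit} has a unique solution and, for small $\e$,
\begin{equation}\label{rate}
\E\,\|u^\e-\bar u\|_{L^2(0,T;H)}+\E\sup_{t\le T}|r^\e(t)-\bar r(t)|\le C\sqrt\e .
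\end{equation}
\item Let $\delta_\e\to0$ and $\e\log\delta_\e\to0$. Then $u^\e$ converges to the solution of \eqref{classical}.
\end{enumerate}
In both cases $u^\e$ converges in probability in $C([0,T];H)$.
\end{Theorem}

In Section \ref{s6} we show that the exponent in \eqref{rate} is optimal, and that \eqref{classical} can fail for every $\kappa>0$. The averaged motion may cross the critical surface $\{\La=0\}$ infinitely often, touch it, or stay on it.

The right-hand side of \eqref{limit} is discontinuous. What makes it well posed is \eqref{factor}, which turns it into a reflected equation like \eqref{toy}, with the Lipschitz direction field $(\Psi,1)$. This is the delicate point. As $\La(x)\downarrow0$ the measure $\mu^x$ collapses to the origin, the mixing time diverges, and $\Psi=(\bar F-F(\cdot,0))/\La$ is a ratio of two vanishing quantities. We show that the Poisson equation of the fast motion nevertheless has solutions that are bounded and Lipschitz in $x$ across the critical surface (Proposition \ref{correctors}). To obtain them, we couple two copies of the fast motion when they reach the same mass, at different times, so that the length of their excursions near zero does not matter.

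Several ingredients have predecessors. The use of correctors follows \cite{cf}. The projective formula for $\La$ and the construction of invariant measures by cycles go back to Khasminskii \cite{kha}. For finite-dimensional diffusions, Baxendale \cite{bax} proved the persistence dichotomy and the convergence of $\mu/\La$ at the threshold; see also \cite{hn}. For equations like \eqref{frozen}, the two phases were established for small and for large noise in \cite{kkms}. Lemma \ref{overlap} is a coupling by change of drift, in the spirit of \cite{mue}.

Our results concern one fast species, with bounded growth rate and noise linear in $v$, in one space dimension. We do not treat several competing species.

\section{Assumptions and notations}\label{s2}

Let $M\ge1$ be a fixed constant.

\begin{Hypothesis}\label{H1}
The functions $f,g:\T\times\R\times[0,\infty)\to\R$ are measurable, and of class $C^2$ in $(u,v)$. The functions $f,g$, their derivatives $\partial_u$, $\partial_v$, $\partial_u\partial_v$, and $v\,\partial_vg$ are bounded by $M$ in absolute value.
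\end{Hypothesis}

\begin{Hypothesis}\label{H2}
For all $(\xi,u,v)$ we have $v\,g(\xi,u,v)\le M-v/M$.
\end{Hypothesis}

An example is the resource-consumer model with $f=1-u-uv/(1+u+v)$ and $g=bu/(1+u+v)-d$, where $b,d>0$, truncated outside the invariant region $0\le u\le1$.

The coefficients of \eqref{system} and \eqref{frozen} are locally Lipschitz with linear growth, so both problems have unique continuous mild solutions in the It\^o--Walsh sense \cite{wal}. The fast component is nonnegative by Lemma \ref{linear} below.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\nu-\nu'\|_{TV}=\sup_\Gamma|\nu(\Gamma)-\nu'(\Gamma)|$. For $y\in E$ and $0<\eta\le1/2$ we set
\[
\omega(y)=1\wedge|y|_1^{1/2},\qquad \omega_\eta(y)=|y|_1^\eta+|y|_1^{1/2}.
\]
The Banach space $B_\eta$ consists of the Borel functions $q$ on $E$ with $\|q\|_{B_\eta}:=\sup|q|/\omega_\eta<\infty$. Until the end of Section \ref{s3}, constants $c,C>0$ depend only on $M$, $\sigma$ and the parameters of the statement at hand. \emph{They never depend on $x$ or $y$.}

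Let $Z_{s,t}y$ be the solution at time $t$ of $\partial_tz=\partial_\xi^2z+\sigma z\dot w$, $z(s)=y$, and put $Z_t=Z_{0,t}$. We use the following known fact, see \cite[Section 4]{gk}, which builds on \cite{mn}. For each $t>0$ the operator $Z_t$ has a continuous positive kernel $Z_t(\xi,\xi')$, and
\begin{equation}\label{pam}
\E\max_{\xi,\xi'}Z_t(\xi,\xi')^p<\infty\qquad\text{for every }p\in\R .
\end{equation}
Since $\E Z_ty=e^{tA}y$, we also have
\begin{equation}\label{first}
\E|Z_ty|_1=|y|_1,\qquad \E Z_ty(\xi)\le Ct^{-1/2}|y|_1,\qquad 0<t\le1 .
\end{equation}

\begin{Lemma}\label{linear}
Let $b(t,\xi)$ be progressively measurable with $|b|\le M'$, let $y\in E\cup\{0\}$ and $\delta\ge0$, and let $v$ solve
\begin{equation}\label{lineq}
\partial_tv=\partial_\xi^2v+bv+\delta+\sigma v\dot w,\qquad v(0)=y .
\end{equation}
Then $v\ge0$. If $\delta>0$, then $\E|v(1)|_1^{-1}\le C/\delta$. If $\delta=0$ and $y\in E$, then for every Borel set $\Gamma$ and every $p\in\R$,
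\begin{gather}
\Pro(v(1)\in\Gamma)\le C\,\Pro(Z_1y\in\Gamma)^{1/2},\qquad \Pro(Z_1y\in\Gamma)\le C\,\Pro(v(1)\in\Gamma)^{1/2},\label{gir}\\
\E\sup_{t\le1}|v(t)|_1^p\le C_p|y|_1^p .\label{mom}
\end{gather}
\end{Lemma}

\begin{proof}
By Girsanov's theorem, $v$ solves \eqref{lineq} with $b=0$ under the measure with density $\exp(-\sigma^{-1}\iint b\,dw-\frac12\sigma^{-2}\iint b^2)$. This density and its inverse have bounded moments of all orders. The Cauchy--Schwarz inequality gives \eqref{gir}, and reduces the other claims to moment bounds for $b=0$.

In that case $|Z_ty|_1$ is a positive martingale, so \eqref{mom} follows from \eqref{pam} and Doob's inequality. Moreover $v(t)=Z_ty+\delta\int_0^tZ_{s,t}1\,ds\ge0$, and Jensen's inequality gives $\E|v(1)|_1^{-2}\le\delta^{-2}\int_0^1\E|Z_{s,1}1|_1^{-2}ds\le C\delta^{-2}$.
\end{proof}

\section{Results on the fast motion equation}\label{s3}

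We work with the Markov chain $v_n=v^{x,y}(n)$ on $E$, and denote its transition operator by $P_x$. The operator $P^0_x$ is defined in the same way for the linearized equation, in which $g(\xi,x(\xi),v)$ is replaced by $g(\xi,x(\xi),0)$. Integrating \eqref{frozen} over $\T$ gives
\begin{equation}\label{mass}
\E|v_1|_1\le e^M|y|_1,\qquad \E|v_1|_1\le e^{-1/M}|y|_1+M .
\end{equation}

\subsection{The fast transition kernel}

By Girsanov's theorem, $\E\Upsilon(v^{x,y})=\E[e^{X_x}\Upsilon(Z_\cdot y)]$ for functionals $\Upsilon$ of the path on $[0,1]$, where
\[
X_x=\frac1\sigma\int_0^1\!\!\int_\T g(\xi,x,Z_ty)\,dw-\frac1{2\sigma^2}\int_0^1\!\!\int_\T g(\xi,x,Z_ty)^2\,d\xi\,dt .
\]
Let $X^0_x$ be the corresponding exponent for the linearized equation. Then
\[
e^{X_x}-e^{X_x^0}=D_xI_x,\qquad D_x:=X_x-X_x^0,\qquad I_x:=\int_0^1e^{sX_x+(1-s)X^0_x}\,ds .
\]

\begin{Lemma}\label{dens}
For every $p\ge1$, the maps $x\mapsto e^{X_x},\,e^{X^0_x},\,I_x$ are bounded and Lipschitz from $H$ to $L^p(\Omega)$, uniformly in $y$. Moreover,
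\[
\|D_x\|_2\le C\omega(y),\qquad \|D_x-D_{x'}\|_2\le C|x-x'|_H|y|_1^{1/2}.
\]
\end{Lemma}

\begin{proof}
Since $g$ is bounded, the exponentials have bounded moments. Since $g$ is Lipschitz in $u$, the Burkholder inequality shows that $X_x$ and $X^0_x$ are Lipschitz in every $L^p(\Omega)$. This gives the first claim.

The integrands in $D_x$ are bounded by $C(1\wedge Z_ty)$, and those in $D_x-D_{x'}$ by $C|x(\xi)-x'(\xi)|(1\wedge Z_ty)$. It\^o's isometry, the inequality $(1\wedge z)^2\le1\wedge z$ and \eqref{first} give the last two bounds.
\end{proof}

It follows that, for every Borel function $\psi$,
\begin{align}
|(P_x-P_{x'})\psi(y)|+|(P^0_x-P^0_{x'})\psi(y)|&\le C|x-x'|_H\|\psi(Z_1y)\|_2,\label{Plip}\\
|(P_x-P^0_x)\psi(y)|&\le C\omega(y)\|\psi(Z_1y)\|_4 .\label{Plin}
\end{align}
By \eqref{mom}, the map $x\mapsto P_x$ is therefore bounded and Lipschitz with values in the bounded operators on $B_\eta$.

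\begin{Lemma}\label{overlap}
The measures $P_x(y,\cdot)$, $y\in E$, are mutually equivalent. If $R^{-1}\le|y|_1/|y'|_1\le R$, then
\[
\|P_x(y,\cdot)-P_x(y',\cdot)\|_{TV}\le1-c_R,
\]
and the same holds for $P^0_x$. If $|y|_1\le R$ and $\rho>0$, then $\Pro(|v_1|_1\le\rho)\ge c_{R,\rho}$.
\end{Lemma}

\begin{proof}
Given $\beta>0$, choose $\Theta$ so that the event $\Omega_0=\{\max Z_{1/2}\le\Theta\min Z_{1/2}\}$, which concerns the kernel, has probability at least $1-\beta$. Let $z=Z_\cdot y$ and $z'=Z_\cdot y'$. On $\Omega_0$ their ratio lies between $(R\Theta)^{-1}$ and $R\Theta$ at time $1/2$. It stays there afterwards, because the flow is linear and positive. The process
\[
\tilde z=z+\one_{\Omega_0}(2t-1)^+(z'-z),\qquad t\le1,
\]
solves \eqref{lineq} with $\delta=0$ and $b=2\,\one_{\Omega_0}\one_{\{t>1/2\}}(z'-z)/\tilde z$, and $|b|\le2R\Theta$. On $\Omega_0$ it ends at $z'(1)$. Hence $\Pro(Z_1y'\in\Gamma)\le\beta+C_{\beta,R}\Pro(Z_1y\in\Gamma)^{1/2}$, by \eqref{gir}. Two more applications of \eqref{gir} give
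\[
P_x(y',\Gamma)\le C\beta^{1/2}+C_{\beta,R}\,P_x(y,\Gamma)^{1/8},
\]
and likewise for $P^0_x$. Letting $\beta\to0$ gives the equivalence. Choosing $C\beta^{1/2}=1/2$ gives the bound in total variation.

For the last claim, choose a constant $b<0$ with $e^bR\le\rho/2$. Then $|e^bZ_1y|_1\le\rho$ with probability at least $1/2$. Since $e^{bt}Z_ty$ solves \eqref{lineq} with $\delta=0$, we conclude by \eqref{gir}.
\end{proof}

\subsection{The Lyapunov exponent}

\begin{Lemma}\label{lyap}
There are a bounded Lipschitz function $\La:H\to\R$ and Borel functions $\phi_x:E\to\R$ such that $\phi_x(sy)=\phi_x(y)+\log s$ for $s>0$, and
\[
P^0_x\phi_x=\phi_x+\La(x),\qquad |\phi_x(y)-\log|y|_1|\le C,\qquad |\phi_x-\phi_{x'}|\le C|x-x'|_H .
\]
\end{Lemma}

\begin{proof}
The linearized chain induces a chain on $\{|y|_1=1\}$, with kernel $\hat P_x$. By Lemma \ref{overlap}, $\hat P_x$ contracts oscillations by a factor $1-c$. So, for bounded $G$, the problem
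\[
\psi-\hat P_x\psi+\lambda=G,\qquad\psi(1)=0,
\]
has a unique solution with $\psi$ bounded and $\lambda\in\R$, and $|\lambda|+\sup|\psi|\le C\sup|G|$. Take $G=G_x:=P^0_x\log|\cdot|_1$, which is bounded by \eqref{mom}. Put $\La(x)=\lambda$ and $\phi_x(y)=\log|y|_1+\psi(y/|y|_1)$.

The difference of the solutions for $x$ and $x'$ solves the same problem with right-hand side $G_x-G_{x'}+(\hat P_x-\hat P_{x'})\psi_{x'}$. This is $O(|x-x'|_H)$ by \eqref{Plip}.
\end{proof}

In particular $\La(x)=\lim_nn^{-1}(P_x^0)^n\log|\cdot|_1$, so $\La(x)$ is the Lyapunov exponent. Define
\[
K_x=P^0_x\phi_x-P_x\phi_x,\qquad h_x(y)=\int_0^1\E\big[F(x,v^{x,y}(t))-F(x,0)\big]dt .
\]
Then
\begin{equation}\label{phidrift}
P_x\phi_x-\phi_x=\La(x)-K_x .
\end{equation}

\begin{Lemma}\label{sources}
We have $|K_x|+|h_x|_H\le C\omega$ and
\[
|K_x(y)-K_{x'}(y)|+|h_x(y)-h_{x'}(y)|_H\le C|x-x'|_H|y|_1^{1/2}.
\]
\end{Lemma}

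\begin{proof}
Both Girsanov densities have mean one, so
\[
K_x(y)=-\E\big[D_x\,I_x\,(\phi_x(Z_1y)-\log|y|_1)\big].
\]
The factor multiplying $D_x$ is bounded and Lipschitz in $L^2(\Omega)$, by \eqref{mom} and Lemmas \ref{dens} and \ref{lyap}. The bounds on $D_x$ give the claims for $K_x$.

Similarly, $h_x(y)=\E[e^{X_x}\int_0^1(F(x,Z_ty)-F(x,0))dt]$. The integrand obeys the same pointwise bounds as those of $D_x$, and we conclude in the same way.
\end{proof}

\subsection{The asymptotic behavior of the fast equation}

In this subsection $x$ is fixed, and we drop it from the notation. Let $\tau_\rho=\inf\{n\ge0:|v_n|_1>\rho\}$. The next lemma says that the time spent near zero, weighted by a power of the mass, remains bounded as $\La\downarrow0$.

\begin{Lemma}\label{green}
Let $\La\ge0$ and $0<\eta\le1/2$. There is $\rho_\eta>0$ such that
\begin{equation}\label{local}
\E\sum_{n<\tau_\rho}|v_n|_1^\eta\le C\rho^\eta\qquad\text{if }|y|_1\le\rho\le\rho_\eta .
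\end{equation}
If $\eta\le1/4$, there is a set $\C=\{\rho_*<|y|_1\le R\}$, with $\rho_*>0$ and $R$ independent of $x$, whose return time $\tau=\inf\{n\ge1:v_n\in\C\}$ satisfies
\begin{equation}\label{global}
\sup_n\E|v_{\tau\wedge n}|_1^{1/2}+\E\sum_{n<\tau}\omega_\eta(v_n)\le C(1+|y|_1^{1/2}),\qquad y\in E .
\end{equation}
\end{Lemma}

\begin{proof}
Shift the noise on $[0,1]\times\T$ by the constant $\eta\sigma$. This has relative entropy $\eta^2\sigma^2/2$, and it multiplies the solution of the linearized equation at time $1$ by $e^{\eta\sigma^2}$. By Jensen's inequality under the shifted measure,
\[
\log P^0e^{\eta\phi}\ge\eta(\phi+\La+\eta\sigma^2)-\eta^2\sigma^2/2\ge\eta\phi+\eta^2\sigma^2/2 .
\]
With \eqref{Plin}, this gives $Pe^{\eta\phi}\ge e^{\eta\phi}+2c|y|_1^\eta$ for $|y|_1\le\rho_\eta$, if $\rho_\eta$ is small.

Let $W_\rho=e^{\eta\phi}\wedge(b\rho^\eta)$. We have $z\wedge a\ge z-z^2/a$ and $Pe^{2\eta\phi}\le C|y|_1^{2\eta}$. So, for a large constant $b$,
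\[
PW_\rho-W_\rho\ge c|y|_1^\eta\qquad\text{if }|y|_1\le\rho\le\rho_\eta .
\]
Since $0\le W_\rho\le b\rho^\eta$, summing up to $\tau_\rho$ proves \eqref{local}.

Now let $\eta\le1/4$ and $L=|y|_1^{1/2}+b\rho_*^\eta-W_{\rho_*}$. For small $\rho_*$ and large $R$,
\[
PL\le L-c\,\omega_\eta+C\one_\C .
\]
Indeed, for $|y|_1\le\rho_*$ the first bound in \eqref{mass} shows that the term $|y|_1^{1/2}$ is negligible against $|y|_1^\eta$. For $|y|_1>R$ we use the second bound in \eqref{mass} and Jensen's inequality. Summing up to $\tau\wedge n$ proves \eqref{global}.
\end{proof}

\begin{Proposition}\label{invariant}
Let $\La>0$. Then \eqref{frozen} has a unique invariant probability measure $\mu$ on $E$, and the law of $v^{x,y}(t)$ converges to it in total variation for every $y\in E$. For every $0<\eta\le1/4$,
\begin{equation}\label{size}
\mu(K)=\La,\qquad c\La\le\mu(\omega),\qquad\mu(\omega_\eta)\le C\La .
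\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{phidrift}, $\phi(v_n)-\sum_{i<n}(\La-K(v_i))$ is a martingale. Its increments have bounded conditional variance, by \eqref{mom}. Stop it at $\tau\wedge n$, and use \eqref{global}, $|K|\le C\omega$ and $\phi\le C(1+|y|_1^{1/2})$. We obtain
\[
\La\,\E(\tau\wedge n)\le C(1+|y|_1^{1/2})-\phi(y).
\]
Thus $\E\tau<\infty$, and we may stop at $\tau$:
\begin{equation}\label{wald}
\La\,\E\tau=\E\phi(v_\tau)-\phi(y)+\E\sum_{n<\tau}K(v_n).
\end{equation}
The right-hand side is at most $C$ on $\C$. It is at least $1$ when $|y|_1\le\rho$, for a small constant $\rho<\rho_*$. By Lemma \ref{overlap}, the chain goes from $\C$ to $\{|y|_1\le\rho\}$ in one step with probability at least $c$. Hence
\begin{equation}\label{return}
c\le\La\,\E\tau\le C\qquad\text{on }\C .
\end{equation}

Let $Q(y,\cdot)$ be the law of $v_\tau$. It is the composition of $P$ with the hitting kernel of $\C$. By Lemma \ref{overlap}, $Q$ contracts oscillations on $\C$ by a factor $1-c$, so it has a unique invariant probability $\pi$. Put $Sq(y)=\E\sum_{n<\tau}q(v_n)$. The cycle formula
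\[
\mu(q)=\pi(Sq)/\pi(S1)
\]
defines a $P$-invariant probability. Integrating \eqref{wald} against $\pi$ gives $\mu(K)=\La$. The inequalities in \eqref{size} follow from \eqref{return}, \eqref{global} and $S\omega\ge c$ on $\C$.

A chain with mutually equivalent transition probabilities has at most one invariant probability, and converges to it in total variation from every point (Doob's theorem, see \cite{ks}). So $\mu$ does not depend on $\eta$. It is invariant for all real times, since its image at any time is again $P$-invariant. Convergence along real times follows, because the distance to $\mu$ is nonincreasing.
\end{proof}

\begin{Lemma}\label{extinct}
For every $\lambda>0$ and all sufficiently small $\eta>0$, we have $\sum_{n\ge0}P^n\omega_\eta\le C\omega_\eta$ whenever $\La\le-\lambda$.
\end{Lemma}

\begin{proof}
By \eqref{mom}, $\phi(v_1)-\phi(y)$ has bounded exponential moments. Hence
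\[
Pe^{\eta\phi}\le e^{\eta\phi}\big(1+\eta(\La-K)+C\eta^2\big).
\]
For small $\eta$ and small $|y|_1$, the last factor is at most $1-\eta\lambda/4$. The function $L=e^{\eta\phi}+|y|_1^{1/2}$ is comparable to $\omega_\eta$. As in Lemma \ref{green}, it satisfies
\[
PL\le(1-c)L+C\one_{\C'}
\]
for a set $\C'=\{\rho'<|y|_1\le R'\}$. Thus $L(v_n)$ is a supermartingale until the chain enters $\C'$, and the probability of ever entering is at most $CL(y)$.

This probability is at most $1/2$ when $|y|_1$ is below a small constant. By Lemma \ref{overlap}, each visit to $\C'$ is then the last one with probability at least $c$. So the expected number of visits is at most $CL(y)$. Summing the inequality for $PL$ over time gives the result.
\end{proof}

\subsection{The Poisson equation associated with the fast equation}

The following estimate is the core of the paper. Its constant does not deteriorate as $\La\downarrow0$.

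\begin{Lemma}\label{poisson}
There is $\gamma\in(0,1/4]$ with the following property. If $\La>0$, $q\in B_\gamma$ and $\mu(q)=0$, then $\chi-P\chi=q$ has a unique solution $\chi\in B_\gamma$, and $\|\chi\|_{B_\gamma}\le C\|q\|_{B_\gamma}$.
\end{Lemma}

\begin{proof}
\emph{Step 1: coupling at equal mass.} Let $\rho$ be small and $|y|_1\le\rho$. Then $\tau_\rho<\infty$ almost surely, because the chain visits $\C$. By \eqref{mass} and \eqref{local} with $\eta=1/2$,
\[
\E|v_{\tau_\rho}|_1\le e^M\,\E\sum_{n<\tau_\rho}|v_n|_1\le C_1\rho .
\]
Hence $\rho<|v_{\tau_\rho}|_1\le2C_1\rho$ with probability at least $1/2$.

Let $\nu_y$ be the law of $v_{\tau_\rho+1}$. Its mean mass is at most $C_2\rho$. If also $|y'|_1\le\rho$, Lemma \ref{overlap} gives $\|\nu_y-\nu_{y'}\|_{TV}\le1-c_1$. Let $(\zeta,\zeta')$ be a maximal coupling of these two laws, and $m=|\zeta|_1\vee|\zeta'|_1$. By H\"older's inequality,
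\begin{equation}\label{contract}
\E[m^\gamma;\zeta\ne\zeta']\le(2C_2\rho)^\gamma(1-c_1)^{1-\gamma}\le(1-c_1/2)\rho^\gamma,
\end{equation}
if $\gamma$ is small enough in terms of $c_1$ and $C_2$. We fix such a $\gamma\le1/4$.

\emph{Step 2: a solution that is bounded near zero.} Assume $\|q\|_{B_\gamma}\le1$, and take $\C,Q,S,\pi$ as in Proposition \ref{invariant}, with $\eta=\gamma$. We have $\pi(Sq)=0$, and $|Sq|\le C(1+|y|_1^{1/2})$ by \eqref{global}. So $\chi_0=\sum_{n\ge0}Q^nSq$ converges on $\C$, and $|\chi_0|\le C$. The function $\chi=Sq+Q\chi_0$ extends $\chi_0$ to $E$. It satisfies $|\chi|\le C(1+|y|_1^{1/2})$, and $\chi=q+P\chi$ by the Markov property at time $1$.

\emph{Step 3: decay.} Let $O(\rho)$ be the oscillation of $\chi$ on $\{|y|_1\le\rho\}$. Let $\rho_0$ be a constant below which Step 1 and \eqref{local} with $\eta=\gamma$ apply. For $|y|_1\le\rho\le\rho_0$, optional stopping gives
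\[
|\chi(y)-\nu_y(\chi)|\le\E\sum_{n\le\tau_\rho}|q(v_n)|\le C\rho^\gamma .
\]
It is justified by the bound on $\chi$ and the integrability of $|v_{\tau_\rho}|_1$.

For $\beta>0$ the number $J=\sup_{\rho\le\rho_0}O(\rho)/(\beta+\rho^\gamma)$ is finite. By Step 2, $O(m)\le J(\beta+m^\gamma)+Cm^{1/2}$ for all $m>0$. Therefore, by \eqref{contract},
\[
|\chi(y)-\chi(y')|\le C\rho^\gamma+\E[O(m);\zeta\ne\zeta']\le C\rho^\gamma+(1-c_1/2)J(\beta+\rho^\gamma)
\]
whenever $|y|_1,|y'|_1\le\rho\le\rho_0$. Thus $J\le2C/c_1$. Letting $\beta\to0$, we get $O(\rho)\le C\rho^\gamma$. So $\chi$ has a limit as $|y|_1\to0$. Subtracting it gives a solution in $B_\gamma$ with the required bound.

\emph{Step 4: uniqueness.} Let $\chi\in B_\gamma$ satisfy $\chi=P\chi$. Optional stopping at $\tau$, justified by \eqref{global}, gives $\chi=Q\chi$. So $\chi$ is constant on $\C$, hence on $E$, hence zero.
\end{proof}

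We can now construct correctors for all $x$, on both sides of the critical surface.

\begin{Proposition}\label{correctors}
There are a bounded Lipschitz map $\Psi:H\to H$, a Lipschitz function $k:H\to[0,C]$, and Borel functions $\phi^*_x:E\to\R$ and $\chi_x:E\to H$, such that for all $x\in H$,
\begin{equation}\label{corr}
P_x\phi_x^*-\phi_x^*=\La(x)-k(x)\omega,\qquad P_x\chi_x-\chi_x+h_x=\Psi(x)k(x)\omega .
\end{equation}
They satisfy
\begin{equation}\label{corrb}
\begin{aligned}
|\phi^*_x(y)-\log|y|_1|+|\chi_x(y)|_H&\le C(1+|y|_1^{1/2}),\\
|\phi^*_x(y)-\phi^*_{x'}(y)|+|\chi_x(y)-\chi_{x'}(y)|_H&\le C(1+|y|_1^{1/2})\,|x-x'|_H .
\end{aligned}
\end{equation}
There is $\lambda_0>0$ such that $k(x)\ge c$ when $\La(x)\ge-\lambda_0/2$. Finally, \eqref{factor} holds.
\end{Proposition}

\begin{proof}
Define $T_x:B_\gamma\times\R\to B_\gamma$ by $T_x(\chi,a)=\chi-P_x\chi+a\omega$. If $\La(x)>0$, the equation $T_x(\chi,a)=q$ forces $a=\mu^x(q)/\mu^x(\omega)$. By \eqref{size} and Lemma \ref{poisson}, $T_x$ is then invertible and $\|T_x^{-1}\|\le C$. For $q=K_x$ we get $a=\La(x)/\mu^x(\omega)\ge c$.

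All of this applies to $g+s/(1+v)$, $0\le s\le1$, with $M+1$ in place of $M$. We choose $\gamma$ for this larger constant. The modified equation has exponent $\La(x)+s$. The proofs of Lemmas \ref{dens}, \ref{lyap} and \ref{sources} show that the modification changes $T_x$ and $K_x$ by $O(s)$, in the operator norm and in $B_\gamma$ respectively.

Take $s=2\lambda_0$, with $\lambda_0$ small. By the Neumann series, $T_x$ is invertible with $\|T_x^{-1}\|\le C$ on the whole set $\{\La\ge-\lambda_0\}$. On this set put
\[
(\chi^K_x,a^K(x))=T_x^{-1}K_x,\qquad(\chi^h_x,a^h(x))=T_x^{-1}h_x .
\]
The $H$-valued function $h_x$ is handled by testing against unit vectors. For small $\lambda_0$ we still have $a^K\ge c/2$. All four objects are bounded and Lipschitz in $x$, by \eqref{Plip}, Lemma \ref{sources} and the identity $T_x^{-1}-T_{x'}^{-1}=T_x^{-1}(T_{x'}-T_x)T_{x'}^{-1}$. So $\Psi:=a^h/a^K$ is bounded and Lipschitz on $\{\La\ge-\lambda_0\}$. We extend it to $H$ by Kirszbraun's theorem, followed by projection on a ball.

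On $\{\La\le-\lambda_0/2\}$, Lemma \ref{extinct} shows that $I-P_x$ has a uniformly bounded inverse on $B_\eta$, for some $\eta\le\gamma$. Hence $\tilde\chi^K_x=(I-P_x)^{-1}K_x$ and $\tilde\chi^h_x=(I-P_x)^{-1}h_x$ are bounded and Lipschitz in $x$ there, with values in $B_\eta$. With $\vartheta=1\wedge(2+2\La/\lambda_0)^+$, set
\[
k=\vartheta a^K,\qquad \phi^*=\phi-\vartheta\chi^K-(1-\vartheta)\tilde\chi^K,\qquad\chi=\vartheta\chi^h+(1-\vartheta)\tilde\chi^h .
\]
Then \eqref{corr} follows from \eqref{phidrift}, and \eqref{corrb} from the bounds above.

If $\La(x)>0$, then $\Psi(x)=\mu^x(h_x)/\mu^x(K_x)=(\bar F(x)-F(x,0))/\La(x)$. If $\La(x)\le0$, then \eqref{factor} holds by the definition of $\bar F$.
\end{proof}

\section{A priori bounds for the solution of the system}\label{s4}

From now on $T$, $x\in H^1(\T)$ and $y\in E$ are fixed. Constants may depend on them and on $\kappa$, but not on $\e$ or on the integer $N$ introduced below. We take $\e$ so small that $\delta\le1\wedge|y|_1$. Since $|F|_H\le M$, the energy estimate for the heat equation gives, almost surely,
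\begin{equation}\label{slow}
\int_0^{T+1}|\partial_tu^\e|_H^2\,dt\le C,\qquad |u^\e(t)-u^\e(s)|_H\le C|t-s|^{1/2}\quad(s,t\le T+1).
\end{equation}

We pass to the fast time and set $U(s)=u^\e(\e s)$, $V(s)=v^\e(\e s)$. Let $\mathcal G_s$ be the correspondingly rescaled filtration. Integer times $n$ are always at most $(T+1)/\e$. Put
\[
\Xi_n=\sup_{n\le s\le n+1}\big|\log(|V(s)|_1/|V(n)|_1)\big| .
\]

\begin{Lemma}\label{apriori}
We have $\E|V(s)|_1+\E[\delta/|V(n)|_1]+\E\Xi_n^2\le C$. Consequently,
\[
\E\big[\e\max_n\Xi_n\big]\le C\sqrt\e,\qquad\E\sup_{t\le T}|r^\e(t)|^2\le C .
\]
\end{Lemma}

\begin{proof}
The first term is bounded by Hypothesis \ref{H2}. The second is bounded by Lemma \ref{linear}, applied on $[n-1,n]$ when $n\ge1$.

On $[n,n+1]$, $V$ dominates the solution of \eqref{lineq} with the same potential and $\delta=0$. So \eqref{mom} controls the infimum of $|V(s)|_1/|V(n)|_1$. For the supremum, $e^{-Ms}(|V(s)|_1+\delta/M)$ is a nonnegative supermartingale. Hence the supremum of $|V(s)|_1$ exceeds $z(|V(n)|_1+\delta)$ with probability at most $C/z$. Together with the bound on $\delta/|V(n)|_1$, this gives $\E\Xi_n^2\le C$.

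Finally, $\max\Xi_n\le(\sum\Xi_n^2)^{1/2}$ and $|r^\e(t)|\le|r^\e(0)|+\e\sum\Xi_n$.
\end{proof}

The correctors were built for $\delta=0$, so we switch off the source on blocks of time. Fix an integer $1\le N\le2\e^{-1/2}$. On each block $[iN,(i+1)N)$, let $Y$ solve the fast equation with the same $U$ and the same noise, but with $\delta=0$ and $Y(iN)=V(iN)$. Write $U_n=U(n)$, $Y_n=Y(n)$, and $Y_n^-$ for the left limit. Thus $Y_n^-=Y_n$ unless $N$ divides $n$. If $\delta=0$, then $Y=V$.

\begin{Lemma}\label{blocks}
We have $0\le Y\le V$ and $\E|V(s)-Y(s)|_1\le e^{C_0N}\delta$. There is an event $\Omega_\e$, with $\Pro(\Omega_\e)\ge1-C\e$, on which for all $n$
\begin{equation}\label{good}
|V(n)|_1\le\e^{-2},\qquad|V(n)-Y_n^-|_1\le\e^{-2}e^{C_0N}\delta,\qquad|Y_n^-|_1\ge\e^2e^{-C_0N}\delta .
\end{equation}
On $\Omega_\e$, with $\kappa_\e=\e\log(1/\delta)\in[0,\infty]$,
\begin{equation}\label{good2}
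0\le\e\log\frac{|V(n)|_1}{|Y_n^-|_1}\le C\sqrt\e,\qquad-C\sqrt\e\le r^\e(n\e)\le\kappa_\e+C\sqrt\e .
\end{equation}
\end{Lemma}

\begin{proof}
The function $v\mapsto vg$ is Lipschitz. So on each block $V-Y$ solves \eqref{lineq} with a bounded potential and zero initial value. It is therefore nonnegative, and its mean mass is at most $e^{C_0N}\delta$. By \eqref{mom} and Lemma \ref{apriori}, $\E[\delta/|Y_n^-|_1]\le e^{C_0N}$, after enlarging $C_0$. Markov's inequality and a union bound give \eqref{good}. Then \eqref{good2} follows from $N\e+\e\log(1/\e)\le C\sqrt\e$.
\end{proof}

On $[n,n+1)$, the potential in the equation for $Y$ differs from $g(\cdot,U_n,Y)$ by at most $C\sqrt\e$ in $H$, by \eqref{slow}. The Girsanov density that removes this difference, and its inverse, are within $C\sqrt\e$ of $1$ in $L^2$. Hence, for functionals $\Upsilon$ of the path on this interval,
\begin{equation}\label{freeze}
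\big|\E[\Upsilon(Y)\mid\mathcal G_n]-\E\Upsilon(v^{x',y'})\big|\le C\sqrt\e\,\|\Upsilon(v^{x',y'})\|_2\qquad\text{at }(x',y')=(U_n,Y_n).
\end{equation}

\section{The averaging result}\label{s5}

We first study the limit equation. Let $(\bar u,\bar r)$ solve \eqref{limit}, and put
\[
\bar\ell(t)=\int_0^t\one_{\{\bar r=0\}}\La^+(\bar u)\,ds,\qquad\bar j(t)=\int_0^t\one_{\{\bar r=\kappa\}}\La^-(\bar u)\,ds .
\]
By \eqref{factor}, the system takes the reflected form
\begin{equation}\label{reflected}
\bar u'=A\bar u+F(\bar u,0)+\Psi(\bar u)\bar\ell',\qquad\bar r=-\int_0^\cdot\La(\bar u)\,ds+\bar\ell-\bar j .
\end{equation}
The solution of \eqref{classical} satisfies the first of these equations with $\bar\ell'=\La^+(\bar u)$.

Let $\alpha\ge0$. We call $(u,r,\ell,j)$ an \emph{$\alpha$-solution with barrier $\kappa$} if its components are continuous, $\ell$ and $j$ are nondecreasing and vanish at $0$, and the following conditions hold on $[0,T]$.
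\begin{enumerate}
\item[(a)] We have $u(0)=x$ and $u'=Au+G$, with $|G|_H\le C$, $0\le\ell'\le C$, and
\[
\Big|\int_0^t\big[G-F(u,0)-\Psi(u)\ell'\big]ds\Big|_H\le\alpha .
\]
\item[(b)] We have $-\alpha\le r\le\kappa+\alpha$ and $|r(t)+\int_0^t\La(u)\,ds-\ell(t)+j(t)|\le\alpha$. The function $\ell$ is constant on intervals where $r>\alpha$, and $j$ is constant on intervals where $r<\kappa-\alpha$.
\end{enumerate}
The solutions of \eqref{limit} are $0$-solutions. Below we write $a(t)=\alpha+\int_0^t|u-\bar u|_H\,ds$.

\begin{Lemma}\label{skor}
Let $\kappa>0$, and let $(\bar u,\bar r)$ satisfy the second equation of \eqref{limit}. If {\rm(b)} holds and $0\le\ell'\le C$, then
\[
|r(t)-\bar r(t)|+|\ell(t)-\bar\ell(t)|\le Ca(t).
\]
\end{Lemma}

\begin{proof}
Suppose that $r(t)-\bar r(t)>\alpha$, and let $s<t$ be the last time at which $r-\bar r\le\alpha$. On $(s,t]$ we have $r>\alpha$ and $\bar r<\kappa$, so $\ell$ and $\bar j$ are constant. The terms $-j$ and $-\bar\ell$ can only decrease the difference. Thus $r(t)-\bar r(t)\le Ca(t)$. The lower bound is symmetric. It follows that $n:=(\ell-j)-(\bar\ell-\bar j)$ also satisfies $|n|\le Ca$.

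If $\kappa=\infty$, then $j=\bar j=0$ and we are done. Let $\kappa<\infty$. If $a(t)\le c\kappa$ with $c$ small, then on $[0,t]$ the functions $\ell,\bar\ell$ increase only where $\bar r\le\kappa/3$, and $j,\bar j$ only where $\bar r\ge2\kappa/3$. Let $\theta$ be a Lipschitz function equal to $1$ on the first set of values and to $0$ on the second. Then
\[
\ell(t)-\bar\ell(t)=\int_0^t\theta(\bar r)\,dn .
\]
Since $\theta(\bar r)$ is Lipschitz in time, integration by parts gives the bound. If $a(t)>c\kappa$, the bound is trivial, because $\ell$ and $\bar\ell$ are bounded.
\end{proof}

\begin{Lemma}\label{energy}
Let $\bar u$ satisfy the first equation of \eqref{reflected}, with $\bar u(0)=x$ and $0\le\bar\ell'\le C$. If {\rm(a)} holds and $|\ell-\bar\ell|\le Ca$ on $[0,T]$, then $\|u-\bar u\|_{L^2(0,T;H)}\le C\alpha$.
\end{Lemma}

\begin{proof}
Put $z=u-\bar u$, $m=\ell-\bar\ell$ and $\psi=\Psi(u)$, and let $R(t)$ be the integral in (a). Since $\Psi$ is Lipschitz, $\int_0^T|\psi'|_H^2\le C\int_0^T|u'|_H^2\le C$. The function $\zeta=z-\psi m-R$ satisfies $\zeta(0)=0$, $|z-\zeta|_H\le Ca$, and
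\[
\zeta'=Az+\Gamma-\psi'm,\qquad\Gamma:=F(u,0)-F(\bar u,0)+(\Psi(u)-\Psi(\bar u))\bar\ell' .
\]
Here $|\Gamma|_H\le C|z|_H$. With $|\zeta|_{-1}^2=\langle\zeta,(I-A)^{-1}\zeta\rangle$, Young's inequality gives
\begin{align*}
\frac12\frac d{dt}|\zeta|_{-1}^2&=-\langle z,\zeta\rangle+\langle z+\Gamma-\psi'm,(I-A)^{-1}\zeta\rangle\\
&\le-\frac12|\zeta|_H^2+C(1+|\psi'|_H^2)|\zeta|_{-1}^2+Ca^2 .
\end{align*}
Let $\mathcal E(t)=\alpha^2+|\zeta(t)|_{-1}^2+\int_0^t(|\zeta|_H^2+a^2)\,ds$. Then $\int_0^t|z|_H^2\le C\mathcal E(t)$, and so $a^2\le C\mathcal E$. Hence $\mathcal E'\le C(1+|\psi'|_H^2)\mathcal E$, and Gronwall's lemma gives $\mathcal E(T)\le C\alpha^2$.
\end{proof}

\begin{Proposition}\label{wellposed}
For $\kappa\in(0,\infty]$, system \eqref{limit} has a unique solution. Every $\alpha$-solution with barrier $\kappa$ satisfies
\[
\|u-\bar u\|_{L^2(0,T;H)}+\sup_{t\le T}|r(t)-\bar r(t)|\le C\alpha .
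\]
\end{Proposition}

\begin{proof}
The estimate follows from Lemmas \ref{skor} and \ref{energy}. With $\alpha=0$ it gives uniqueness.

For existence, let $u\in C([0,T];H)$. The Skorokhod problem on $[0,\kappa]$ with input $-\int_0^\cdot\La(u)\,ds$ has a unique solution \cite{klrs}. The input is Lipschitz, so this solution is Lipschitz and satisfies the second equation of \eqref{limit}, with $u$ in place of $\bar u$. By Lemma \ref{skor}, its lower regulator $\ell[u]$ depends continuously on $u$ in the uniform norm. Hence $\ell[u]'$, which is bounded, depends continuously on $u$ in the weak topology of $L^2(0,T)$.

Map $u$ to the solution of $z'=Az+F(u,0)+\Psi(u)\ell[u]'$, $z(0)=x$. This map is continuous on $C([0,T];H)$ and has relatively compact range. Schauder's theorem gives a fixed point.
\end{proof}

It remains to show that the slow-fast system produces $\alpha$-solutions with small $\alpha$.

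\begin{Lemma}\label{remainder}
There are processes $\ell^\e,j^\e$ and a random variable $\alpha_\e\ge0$ with
\[
\E\alpha_\e\le C\big(\sqrt\e+N^{-1}+(e^{C_0N}\delta)^{1/2}\big),
\]
such that, on $\Omega_\e$, $(u^\e,r^\e,\ell^\e,j^\e)$ is an $\alpha_\e$-solution with barrier $\kappa_\e$.
\end{Lemma}

\begin{pro}
\end{pro}
\begin{proof}
Let $d_n=k(U_n)\omega(Y_n)$. By \eqref{corr}, \eqref{corrb}, \eqref{slow} and \eqref{freeze},
\begin{align}
\phi^*_{U_{n+1}}(Y^-_{n+1})-\phi^*_{U_n}(Y_n)&=\La(U_n)-d_n+\Delta_n+R_n,\label{ito1}\\
\chi_{U_{n+1}}(Y^-_{n+1})-\chi_{U_n}(Y_n)+\int_n^{n+1}\!\![F(U,Y)-F(U,0)]\,ds&=\Psi(U_n)d_n+\Delta_n'+R_n' .\label{ito2}
\end{align}
Here $\Delta_n,\Delta_n'$ are martingale differences, and
\[
\E|\Delta_n|^2+\E|\Delta'_n|_H^2\le C,\qquad\E|R_n|+\E|R_n'|_H\le C\sqrt\e .
\]
For \eqref{ito1}, we apply \eqref{freeze} to $\phi^*_{U_n}(Y^-_{n+1})-\log|Y_n|_1$. All the moment bounds follow from \eqref{mom} and $\E|Y_n|_1\le C$.

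Multiply both identities by $\e$ and sum. By Doob's inequality, the maxima of the martingale sums have expectation at most $C\sqrt\e$. The same holds for the sums of the remainders, and for the end terms $\e\max_n(1+|V(n)|_1^{1/2})$.

The left-hand sides telescope, except at the multiples of $N$. There $\chi$ jumps by $O(1+|V(n)|_1^{1/2})$, and $\phi^*$ jumps by the same order plus
\[
J_n:=\log(|Y_n|_1/|Y^-_n|_1)\ge0 .
\]
There are at most $C/(N\e)$ such times, so the $O(\cdot)$ terms contribute $C/N$ in expectation. Also $|F(U,V)-F(U,Y)|_H^2\le C|V-Y|_1$, and Lemma \ref{blocks} applies. We conclude that, on $\Omega_\e$ and uniformly in $n$, the quantities
\begin{gather*}
r^\e(n\e)+\int_0^{n\e}\La(u^\e)\,dt-\e\sum_{i<n}d_i+\e\sum_{1\le i\le n}J_i,\\
\int_0^{n\e}[F(u^\e,v^\e)-F(u^\e,0)]\,dt-\e\sum_{i<n}\Psi(U_i)d_i
\end{gather*}
are bounded by a random variable whose mean has the stated size. In the first one we used \eqref{good2} to replace $Y_n$ by $V(n)$.

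Let $\ell^\e$ and $j^\e$ be piecewise linear, with increments
\[
\e\,d_n\one_{\{|Y_n|_1>\e^2\}}\quad\text{and}\quad\e\,J_{n+1}\one_{\{J_{n+1}>\e\}}
\]
on $[n\e,(n+1)\e]$. The omitted terms add up to at most $C\e$. If $|Y_n|_1>\e^2$, then $r^\e(n\e)\le C\sqrt\e$. If $J_n>\e$, then $|V(n)-Y_n^-|_1>\e|Y_n^-|_1$. By \eqref{good} this gives $|V(n)|_1\le2\e^{-3}e^{C_0N}\delta$, and so $r^\e(n\e)\ge\kappa_\e-C\sqrt\e$.

Within one step, $r^\e$ varies by at most $2\e\max\Xi_n$. By \eqref{good2}, $j^\e$ varies by at most $C\sqrt\e$. So (a) and (b) hold once $C(\sqrt\e+\e\max\Xi_n)$ is added to the bound above, and Lemma \ref{apriori} controls the mean of this term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Part 1.} Take $N=\lceil\e^{-1/2}\rceil$. Then $\kappa_\e=\kappa$ and $e^{C_0N}\delta\le C\e$, so $\E\alpha_\e\le C\sqrt\e$. On $\Omega_\e$, Proposition \ref{wellposed} bounds the error in \eqref{rate} by $C\alpha_\e$. By \eqref{slow} and Lemma \ref{apriori}, the error has bounded second moment. So the complement of $\Omega_\e$ contributes at most $C\sqrt\e$.

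\emph{Part 2.} Now $\kappa_\e\to0$. Choose $N\to\infty$ so slowly that $N\le\e^{-1/2}$ and $e^{C_0N}\delta\to0$. Then $\E\alpha_\e\to0$. We claim that
\begin{equation}\label{claim}
\sup_{t\le T}\Big|\ell^\e(t)-\int_0^t\La^+(u^\e)\,ds\Big|\to0\qquad\text{in probability}.
\end{equation}

By (b), on $\Omega_\e$ the increment of $\ell^\e$ over an interval $I$ is at least $(\int_I\La(u^\e))^+-\kappa_\e-4\alpha_\e$. Divide $[0,t]$ into $m$ equal parts and use \eqref{slow}. We get
\[
\ell^\e(t)\ge\int_0^t\La^+(u^\e)\,ds-Cm^{-1/2}-m(\kappa_\e+4\alpha_\e).
\]
Letting $\e\to0$ and then $m\to\infty$ gives the lower bound in \eqref{claim}.

For the upper bound, consider one block, and let $n_*$ be its last index with $|Y_n|_1\ge N^{-2}$. The terms $d_n$ with $n\ge n_*$ add up to at most $C$. If there is no such index, this is true of the whole block. Sum \eqref{ito1} from the start of the block to $n_*-1$. By \eqref{corrb}, the two end terms contribute at most $2\log N+C\max(1+|Y_n|_1^{1/2})$, the maximum being over the block. Bounding the martingale by its maximum, we obtain
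\begin{equation}\label{last}
\E\Big[\sum_{n\in\text{block}}\big(d_n-\La^+(U_n)\big)\Big]^+\le C(\sqrt N+N\sqrt\e).
\end{equation}
After multiplication by $\e$ and summation over the blocks, the right-hand side becomes $C(N^{-1/2}+\sqrt\e)$. An incomplete block contributes at most $CN\e$. This proves \eqref{claim}.

Let $\bar u$ solve \eqref{classical}, and $\bar\ell'=\La^+(\bar u)$. Since $\La^+$ is Lipschitz, Lemma \ref{energy} applies on $\Omega_\e$, with $\alpha$ equal to $\alpha_\e$ plus the supremum in \eqref{claim}. Hence $u^\e\to\bar u$ in $L^2(0,T;H)$, in probability.

In both parts $z=u^\e-\bar u$ satisfies $\sup_t|z(t)|_H^2\le2\|z\|_{L^2(0,T;H)}\|z'\|_{L^2(0,T;H)}$. By \eqref{slow}, the convergence is uniform in time.
\end{proof}

\section{Some remarks on the classical averaged equation}\label{s6}

We first complete the description of the frozen motion.

\begin{proof}[Proof of Theorem \ref{T1}]
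In view of Lemma \ref{lyap} and Propositions \ref{invariant} and \ref{correctors}, only the case $\La(x)\le0$ remains. We claim that $N^{-1}\sum_{n<N}P_x^n\omega(y)\to0$ for every $y\in E$.

If $\La(x)\le-\lambda_0/2$, this follows from Lemma \ref{extinct}. Otherwise $k(x)\ge c$. The frozen chain satisfies \eqref{ito1} with $R_n=0$, so the proof of \eqref{last} gives $k(x)\sum_{n<N}P_x^n\omega(y)\le C_y\sqrt N$ for every $N$. This proves the claim.

Since $|h_x|_H\le C\omega$, we obtain \eqref{mean}. Since $\omega$ is bounded and strictly positive on $E$, there is no invariant probability on $E$.
\end{proof}

Next we show that \eqref{classical} fails in general for every $\kappa>0$. Let $\La_0$ be the Lyapunov exponent of $Z$. Let $\theta$ be a smooth function with compact support which equals the identity on $[-1,1]$. Take
\[
f=\frac1{1+v},\qquad g=\theta(u)-\La_0-\frac{bv}{1+v},\qquad x\equiv-1,
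\]
with $b>\sup\theta+|\La_0|$. Both hypotheses hold. For a constant function $s\in[-1,1]$ we have $\La(s)=s$ and $F(s,0)=1$. If $s>0$, then $\bar F(s)\ne1$, because $\mu^s$ is carried by $E$.

Put $r_1=\kappa\wedge\frac12$. The solution of \eqref{limit} on $[0,1+\sqrt{2r_1}]$ is
\[
\bar u(t)=t-1,\qquad\bar r(t)=\begin{cases}\kappa\wedge(t-t^2/2),&t\le1,\\ r_1-(t-1)^2/2,&t\ge1.\end{cases}
\]
This $\bar u$ violates \eqref{classical} on the whole interval $(1,1+\sqrt{2r_1})$. So the condition $\e\log\delta_\e\to0$ in Theorem \ref{T2} cannot be replaced by $\e\log\delta_\e\ge-\kappa$, for any $\kappa>0$.

Finally, the order in \eqref{rate} cannot be improved. Take $f=0$, $g=-1$ and $\delta=0$, and let $\beta(t)=w([0,t]\times\T)$, a standard Brownian motion. By It\^o's formula, $e^{-\sigma\beta/\sqrt\e}v^\e$ solves an equation driven only by the part of the noise with zero spatial mean. It is therefore independent of $\beta$. Hence $r^\e(T)-\bar r(T)$ is the sum of $-\sigma\sqrt\e\,\beta(T)$ and an independent random variable, and
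\[
\E|r^\e(T)-\bar r(T)|\ge\sigma\sqrt{2T\e/\pi}.
\]

\end{document}
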